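\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rmk}[prop]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\p}{\partial}
\newcommand{\D}{\Delta}
\newcommand{\cost}{\mathcal{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\Oi}{O(\lambda^{-\infty})}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[The Sharp Cost of Approximation]{The Sharp Cost of Approximation for the Fractional Heat Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

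\begin{document}

\begin{abstract}
R\"uland and Salo showed that an $H^1_0$ function on a cylinder can be approximated up to an error $\epsilon$ by a solution of the fractional heat equation whose exterior data have size $\exp(C\epsilon^{-\sigma})$, for some unspecified $\sigma$. We determine both the exponent and the constant. For targets with $r$ derivatives the cost is $\exp((\kappa+o(1))\epsilon^{-1/r})$, where $\kappa$ is explicit and depends neither on $r$ nor on the order of the equation. This is proved for all Lipschitz control sets in one dimension, and for balls and concentric shells in every dimension. For arbitrary open control sets we obtain the optimal exponent, and show that $\pi/2$ is the best universal lower bound for the constant. The same asymptotics hold for the fractional wave equation.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this article is the \emph{exact} exponential cost of approximating a given function by solutions of the fractional heat equation. Let $s\in(0,1)$, let $B\subset\R^n$ be the unit ball, and put $I=(-1,1)$ and $Q=B\times I$. Throughout, $W\subset\R^n$ is nonempty, open and bounded, with $\overline W\cap\overline B=\emptyset$. For a control $f$ supported in $W\times I$ we write $P_sf=u|_Q$, where
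\begin{equation}\label{eq:main}
\begin{split}
(\p_t+(-\D)^s)u&=0 \mbox{ in } B\times I,\\
u&=f \mbox{ in } (\R^n\setminus\overline B)\times I,\\
u&=0 \mbox{ in } B\times\{-1\}.
\end{split}
\end{equation}
The density of solutions to such nonlocal equations was discovered by Dipierro, Savin and Valdinoci \cite{DSV17,DSV19}; see \cite{GSU20} for a proof by duality. For \eqref{eq:main} it was quantified by R\"uland and Salo:

\begin{thm*}[\cite{RS20a}, Theorem 1]
If $W$ is a Lipschitz domain, there are $C,\sigma>0$, depending on $n,s,W$, such that for all $h\in H^1_0(Q)$ and $\epsilon>0$ some $f\in L^2(I,C_c^\infty(W))$ satisfies
\[
\|h-P_sf\|_{L^2(Q)}\le\epsilon,\qquad
\|f\|_{L^2(W\times I)}\le Ce^{C(1+\|h\|_{H^1(Q)}^\sigma)\epsilon^{-\sigma}}\|h\|_{H^1(Q)}.
\]
\end{thm*}

The exponent $\sigma$ comes from iterating three balls inequalities and is not explicit. The authors of \cite{RS20a} expect that exponential growth is unavoidable, and that the norms of $h$ can be improved. To formulate the problem, let $\widetilde H^r(Q)$, $r>0$, be the closure of $C_c^\infty(Q)$ in the norm $\|(1-\D_{x,t})^{r/2}h\|_{L^2(\R^{n+1})}$, so that $\widetilde H^1(Q)=H^1_0(Q)$. We set
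\[
\cost_r(\epsilon):=\sup_{\|h\|_{\widetilde H^r(Q)}\le1}\ \inf\big\{\|f\|_{L^2(W\times I)}:\ f\in C_c^\infty(W\times I),\ \|h-P_sf\|_{L^2(Q)}\le\epsilon\big\}.
\]
\begin{itemize}
\item[Q:] \emph{What is the leading term of $\log\cost_r(\epsilon)$ as $\epsilon\to0$, and how does it depend on $s$ and on the geometry?}
\end{itemize}
The answer involves harmonic measure. Let $J\subset\R$ be a finite union of bounded nondegenerate intervals with $\overline J\cap[-1,1]=\emptyset$. We denote by $\omega_J$ the continuous function on the Riemann sphere which equals $0$ on $[-1,1]$, equals $1$ on $\overline J$, and is harmonic elsewhere. By $\p_\perp$ we mean the normal derivative on $\R$ into the upper half-plane.

\begin{thm}[Sharp cost of approximation]\label{thm:sharp}
Define $\kappa=\kappa(W)$ in the following three cases.
\begin{itemize}
\item[(a)] If $n=1$ and $W$ is a finite union of intervals, let
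\[
\kappa=\max_{-1<x<1}\frac1{\p_\perp\omega_W(x)}.
\]
\item[(b)] If $n\ge2$ and $W$ is a finite union of shells centred at the origin, let
\[
\kappa=\frac1{\p_\perp\omega_J(0)},\qquad J=\{y\in\R: ye_1\in W\}.
\]
\item[(c)] If $n\ge2$ and $W$ is a ball, put $R_1=\inf_W|y|$ and $R_2=\sup_W|y|$. Define $a\in(0,1)$ and $R>1$ by
\[
\Big(\frac{1+a}{1-a}\Big)^2=\frac{(R_1+1)(R_2+1)}{(R_1-1)(R_2-1)},\qquad
\Big(\frac{R+1}{R-1}\Big)^2=\frac{(R_1+1)(R_2-1)}{(R_1-1)(R_2+1)},
\]
and let
\[
\kappa=\max_{0\le\ell\le1}\ \frac{1-a^2}{(1-a\ell)^2}\int_1^R\sqrt{\frac{(\rho^2-\ell^2)(R^2-\ell^2\rho^2)}{(\rho^2-1)(R^2-\rho^2)}}\,\frac{d\rho}{\rho}.
\]
\end{itemize}
In each case, for all $s\in(0,1)$ and $r>0$,
\begin{equation}\label{eq:limit}
\lim_{\epsilon\to0}\epsilon^{1/r}\log\cost_r(\epsilon)=\kappa.
\end{equation}
Moreover, for every $\tau>\kappa$ there is $C=C(n,s,r,W,\tau)$ with the following property. If $h\in L^2(I,\widetilde H^r(B))\cap H^1(I,L^2(B))$, $h(\cdot,-1)=0$ and $\epsilon>0$, then some $f\in C_c^\infty(W\times I)$ satisfies
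\begin{equation}\label{eq:aniso}
\|h-P_sf\|_{L^2(Q)}\le\epsilon,\qquad
\|f\|_{L^2(W\times I)}\le C\exp\Big(\tau\Big(\frac{\|h\|_{L^2(I,H^r(\R^n))}}{\epsilon}\Big)^{1/r}\Big)\|\p_th\|_{L^2(Q)}.
\end{equation}
\end{thm}

For general control sets we obtain the optimal exponent.

\begin{thm}[Arbitrary control sets]\label{thm:general}
For all $n\ge1$, $s\in(0,1)$, $r>0$ and every $W$,
\begin{equation}\label{eq:twosided}
\frac\pi2<\liminf_{\epsilon\to0}\epsilon^{1/r}\log\cost_r(\epsilon)\le\limsup_{\epsilon\to0}\epsilon^{1/r}\log\cost_r(\epsilon)<\infty,
\end{equation}
and $\pi/2$ cannot be replaced by a larger number independent of $W$. Moreover, there is $C=C(n,s,W)$ such that for all $h\in H^1(Q)$ and $\epsilon>0$ some $f\in C_c^\infty(W\times I)$ satisfies
\begin{equation}\label{eq:nobc}
\|h-P_sf\|_{L^2(Q)}\le\epsilon,\qquad \|f\|_{L^2(W\times I)}\le Ce^{C\|h\|_{H^1(Q)}/\epsilon}\|h\|_{H^1(Q)}.
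\end{equation}
\end{thm}

Thus the best exponent in the theorem of R\"uland and Salo is $\sigma=1$, and it requires no boundary condition on $h$. By \eqref{eq:aniso} only spatial derivatives of $h$ need to enter the exponential. The constant $\kappa$ does not depend on $s$. For the shell $W=\{R_1<|y|<R_2\}$ it does not depend on $n$ either, and equals
\begin{equation}\label{eq:shell}
\kappa=\int_1^{R_1}\frac{R_1R_2\,d\rho}{\sqrt{(\rho^2-1)(R_1^2-\rho^2)(R_2^2-\rho^2)}}.
\end{equation}
For instance, $\kappa\approx2.51$ if $R_1=2$ and $R_2=3$. In one dimension Theorem \ref{thm:sharp} covers all control sets allowed in \cite{RS20a}. For $n\ge2$ and a general $W$ we do \emph{not} prove that the limit \eqref{eq:limit} exists. In that case Theorem \ref{thm:sharp} gives explicit upper and lower bounds, which agree to leading order for small control sets (Remark \ref{rmk:small}).

Let us describe the closest earlier work. For the stationary equation, an upper bound with unspecified exponent is proved in \cite{RS20b}, and an exponential lower bound for the shell $\{2<|y|<3\}$ in \cite{RS18}; see \cite{KRS21} for general instability mechanisms. For the truncated Hilbert transform, stability estimates with exponent one appear in \cite{APS16} and in \cite{GFR20}, which also treats the one-dimensional fractional Laplacian by the moment method. The corresponding control problem is studied in \cite{Rue19}. The exponential asymptotics of the singular values of this transform were found in \cite{KT12,BKT16}, and can be regarded as a stationary relative of case (a). We are not aware of an earlier determination of the constant in the cost of approximation for \eqref{eq:main}.

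Our proof does not use the Caffarelli--Silvestre extension. It is based on
\begin{itemize}
\item[(i)] a reduction to two stationary problems which loses nothing in the exponent,
\item[(ii)] M\"obius invariance and the separation of variables in the fractional Poisson kernel from \cite{RS18}, which lead to Cauchy transforms with the weights $x^m$,
\item[(iii)] an approximation theorem of Bernstein--Walsh type \cite{Wal69} for these transforms and its converse, obtained from potentials with an external field (cf.\ \cite{ST97}) and H\"ormander's $\bar\p$ estimate,
\item[(iv)] Gaussian wave packets in the interior, and an identity of Dyda, Kuznetsov and Kwa\'snicki \cite{DKK17} near the boundary.
\end{itemize}

Section \ref{sec:red} contains the reductions (i) and (ii). Section \ref{sec:pot} provides the estimates (iii) in one complex variable. Theorem \ref{thm:sharp} is proved in Section \ref{sec:proof}. In Section \ref{sec:ext} we prove Theorem \ref{thm:general} and treat the fractional wave equation.

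\section{Reduction to Weighted Cauchy Transforms}\label{sec:red}

\subsection{Notation and well-posedness}
Functions are complex valued; splitting into real and imaginary parts shows that this does not affect $\cost_r$. Norms and inner products without subscript are those of $L^2$. The letter $\lambda$ denotes a large parameter. Remainders $\Oi$ are measured in $L^2(B)$ and are uniform over the family under consideration. We put
\[
w(x)=1-|x|^2,\qquad |x\wedge\xi|^2=|x|^2|\xi|^2-(x\cdot\xi)^2,\qquad g_\infty(z)=\log|z+\sqrt{z^2-1}|\ge0 .
\]
We use three classical facts on polynomials of degree at most $k$. The first follows from Markov's inequality; for the others see \cite{Wal69,Sic62}.
\begin{itemize}
\item[(P1)] On a fixed ball or interval, their $C^2$ norms and their $L^2$ norms with a fixed weight $|w|^\alpha|x|^{\alpha'}$, $\alpha,\alpha'\ge0$, are comparable up to a factor $C(1+k)^C$.
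\item[(P2)] In one variable, $|p(z)|\le e^{kg_\infty(z)}\max_{[-1,1]}|p|$.
\item[(P3)] A function which is holomorphic and bounded by $1$ in a fixed complex neighbourhood of $\overline B$ is within $Ce^{-ck}$ of such a polynomial on a smaller one.
\end{itemize}

Let $A$ be the self-adjoint operator in $L^2(B)$ given by the form $\|(-\D)^{s/2}u\|^2$ on $\widetilde H^s(B)$. It is positive, $A^{-1}$ is compact, and $A:H^2_0(B)\to L^2(B)$ is bounded. For $f\in L^2(\R^n)$ vanishing near $\overline B$ and $x\in B$ we set
\[
Kf(x)=-(-\D)^sf(x)=c_{n,s}\int\frac{f(y)\,dy}{|x-y|^{n+2s}},\qquad E=A^{-1}K,\qquad Tf(x)=\int\frac{f(y)\,dy}{|x-y|^n}.
\]
Then $E$ is the stationary Poisson operator, and by the formula of M.~Riesz (see \cite{Buc16})
\begin{equation}\label{eq:riesz}
Ef=c'_{n,s}\,w^s\,T(|w|^{-s}f),\qquad c'_{n,s}>0 .
\end{equation}
The solution of \eqref{eq:main} is $P_sf=\G Kf$, where $\G F(t)=\int_{-1}^te^{-(t-t')A}F(t')\,dt'$. In particular $P_s$ is bounded from $L^2(W\times I)$ to $L^2(Q)$. By density it therefore suffices to construct $L^2$ controls with error strictly less than $\epsilon$. Taking the squared norm of $\p_t\G F+A\G F=F$, in which the cross term is nonnegative, gives
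\begin{equation}\label{eq:maxreg}
\|\p_t\G F\|^2+\|A\G F\|^2\le\|F\|^2 .
\end{equation}

For $L\in\{K,E,T\}$, $M\ge1$ and $g\in L^2(B)$ we use the Tikhonov functional
\begin{equation}\label{eq:tik}
[g]_{L,M}:=\min_{f\in L^2(W)}\big(\|g-Lf\|^2+M^{-2}\|f\|^2\big)^{1/2}\le\|g\| .
\end{equation}
This is a norm. The minimizer $S_Lg$ is linear in $g$, and $\|S_Lg\|\le M\|g\|$. We write $[g]^{W_0}_{L,M}$ if $W$ is replaced by another set $W_0$.

\begin{lem}\label{lem:stat}
Let $g\in H^1(I,L^2(B))$ with $g(-1)=0$, and let $M\ge1$. There is $f\in L^2(W\times I)$ with
\[
\|f\|\le M(\|g\|+\|\p_tg\|),\qquad \|P_sf-g\|\le\big\|[g(t)]_{K,M}\big\|_{L^2(I)}+\big\|[g(t)]_{E,M}\big\|_{L^2(I)} .
\]
\end{lem}

\begin{proof}
Take $f=S_K\p_tg+S_Eg$. The operators $\G$ and $\p_t$ commute on functions vanishing at $t=-1$, and $K=AE$. Hence
\[
P_sf-g=\p_t\G(KS_Kg-g)+A\G(ES_Eg-g),
\]
and the claim follows from \eqref{eq:maxreg}.
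\end{proof}

\subsection{The model geometry}
In cases (a) and (b) let $\gamma$ be the identity and $W'=W$. In case (c) we place the centre of $W$ on the positive $x_1$-axis, and let $\gamma$ be the M\"obius translation of $B$ which acts on this axis by $x\mapsto(x-a)/(1-ax)$. It sends $R_1$ to $R$ and $R_2$ to $-R$. Hence it maps $W$ onto $W'\cup\{\infty\}$, where $W':=\{|y|>R\}$. The conformal factor of its inverse is
\begin{equation}\label{eq:factor}
|(\gamma^{-1})'(x)|=\frac{1-a^2}{|e_1+ax|^2}\le\frac{1-a^2}{(1-a|x|)^2}\qquad (x\in \overline B),
\end{equation}
with equality for $x=-|x|e_1$. Let $j=|\gamma'|$ and $U_\alpha F=j^{n/2+\alpha}F\circ\gamma$, so that $U_0$ is unitary. The identities $|\gamma x-\gamma y|^2=j(x)j(y)|x-y|^2$ and $w\circ\gamma=jw$ and a change of variables give
\[
TU_0=U_0T,\qquad KU_{-s}=U_sK,\qquad EU_{-s}=U_{-s}E .
\]
Consequently, for each bounded open $W_0\subset W'$ there is $C$ with
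\begin{equation}\label{eq:transfer}
[U_sg]_{K,M}\le C[g]^{W_0}_{K,M},\qquad [U_{-s}g]_{E,M}\le C[g]^{W_0}_{E,M}.
\end{equation}
In all three cases we now put $J=\{y\in\R:ye_1\in W'\}$ and $R=\dist(0,J)>1$.

For $n\ge2$ let $Y$ run through a real orthonormal basis of spherical harmonics, and let $m$ denote the degree of $Y$. We set $F_Y(\rho)=\int_{S^{n-1}}F(\rho\theta)Y(\theta)\,d\theta$, also for negative $\rho$, so that $\rho^{-m}F_Y(\rho)$ is even. As observed in \cite{RS18}, the classical Poisson formula gives
\[
\int_{S^{n-1}}\frac{Y(\theta)\,d\theta}{|x\theta'-\rho\theta|^n}=|S^{n-1}|\Big(\frac x\rho\Big)^m\frac{\rho^{2-n}}{\rho^2-x^2}\,Y(\theta')\qquad(|x|<\rho).
\]
By partial fractions we obtain, for $f\in L^2(W')$ and $x\in[-1,1]$,
\begin{equation}\label{eq:cauchy}
(Tf)_Y(x)=\frac{|S^{n-1}|}2\,x^m\int_J\frac{\operatorname{sgn}(y)\,y^{-m}f_Y(y)}{y-x}\,dy .
\end{equation}
For $n=1$ we agree that there is a single $Y$, with $m=0$ and $F_Y=F$. Then \eqref{eq:cauchy} still holds. In what follows, all requirements of evenness or symmetry are void if $n=1$.

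\subsection{Polynomials on the ball}
For $n\ge2$ let $\Pol(M,N)$ be the span of the polynomials $|x|^{m+2k}Y(x/|x|)$ with $m\le M$ and $k\le N$. For $n=1$ let it be the span of $x^{2k}$ and $x^{2k+1}$ with $k\le N$. By \cite[Theorem 3]{DKK17}, if $p$ is a homogeneous harmonic polynomial of degree $m$ times the Jacobi polynomial $P_k^{(s,n/2+m-1)}(2|x|^2-1)$, then $A(w^sp)$ is a positive multiple of $p$. Therefore
\begin{equation}\label{eq:dkk}
A^{-1}\Pol(M,N)=w^s\,\Pol(M,N).
\end{equation}

The operator $\mathcal D=-\nabla\cdot w\nabla$ is symmetric on $C^\infty(\overline B)$ and acts triangularly on the above monomials. Orthonormalizing them with respect to $k$ thus gives a basis $(e_{Y,k})$ of $L^2(B)$ with
\begin{equation}\label{eq:eigen}
\mathcal De_{Y,k}=(4k^2+4km+2kn+2m)e_{Y,k},\qquad -\D_{S^{n-1}}e_{Y,k}=m(m+n-2)e_{Y,k}.
\end{equation}
For $n=1$ the basis consists of the Legendre polynomials. The one of degree $N$ has index $k=\lfloor N/2\rfloor$ and eigenvalue $N(N+1)$.

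\begin{lem}\label{lem:loc}
Let $u=b_\lambda e^{i\lambda\phi}$, where $\phi$ is real and ranges over a bounded subset of $C^\infty(\overline B)$. Let $C_0,\eta,\delta>0$.
\begin{itemize}
\item[(i)] Let $n\ge2$. Suppose that the angular derivatives of $b_\lambda$ of each order $l$ are $O(\lambda^{C_0+l/2})$, and that $\mu_1\le|x\wedge\nabla\phi|\le\mu_2$ on $\supp b_\lambda$. Then the part of $u$ with $m/\lambda\notin[\mu_1-\eta,\mu_2+\eta]$ is $\Oi$.
\item[(ii)] Suppose that $|\p^\beta b_\lambda|\le C_\beta\lambda^{C_0}w^{-|\beta|}$ for all $\beta$, and that $w\ge\lambda^{-3/2}$ and $w|\nabla\phi|^2\le\delta^2$ on $\supp b_\lambda$. Then the part of $u$ with $k>\delta\lambda$ is $\Oi$.
\end{itemize}
\end{lem}

\begin{proof}
In (i) we work on each sphere $|x|=\rho$, with $L=-\D_{S^{n-1}}$ and $\sigma=|x\wedge\nabla\phi|^2$. In (ii) we take $L=\mathcal D$ and $\sigma=w|\nabla\phi|^2$. Write $L(be^{i\lambda\phi})=(\lambda^2\sigma b+R_\lambda b)e^{i\lambda\phi}$. In (ii),
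\[
R_\lambda b=\mathcal Db-2i\lambda w\nabla\phi\cdot\nabla b+i\lambda b\,\mathcal D\phi,
\]
and in (i) the analogous formula holds with angular derivatives and without $w$. In both cases $\lambda^{-3/2}R_\lambda$ preserves the stated class of amplitudes.

Let $e$ be one of the eigenfunctions in question and $\Lambda$ its eigenvalue. For large $\lambda$ we have $|\Lambda-\lambda^2\sigma|\ge c(\Lambda+\lambda^2)$ on $\supp b_\lambda$. Since $L$ is symmetric,
\[
(b_\lambda e^{i\lambda\phi},e)=\Big(R_\lambda\Big(\frac{b_\lambda}{\Lambda-\lambda^2\sigma}\Big)e^{i\lambda\phi},e\Big).
\]
Each use of this identity gains a factor $\lambda^{3/2}/(\Lambda+\lambda^2)\le(\Lambda+\lambda^2)^{-1/4}$. So $(u,e)=O((\Lambda+\lambda^2)^{-l})$ for every $l$. We may sum over $e$, because the eigenvalue counting function grows polynomially.
\end{proof}

\section{Weighted Approximation and Propagation of Smallness}\label{sec:pot}

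In this section we study the transforms \eqref{eq:cauchy} for $m$ of size $\mu\lambda$. We shall see that an oscillation of frequency $\lambda\xi$ at $x\in B$ can be produced from $W'$ at the cost $e^{\lambda(\Phi(x,\xi)+o(1))}$, where
\begin{equation}\label{eq:Phi}
\Phi(x,\xi):=\begin{cases}
|\xi|/\p_\perp\omega_J(x)&\mbox{in case (a)},\\[2pt]
\kappa|\xi|&\mbox{in case (b)},\\[2pt]
\displaystyle\int_1^R\sqrt{\frac{|x\wedge\xi|^2}{\rho^2}+\frac{(1-|x|^2)(R^2-|x|^2)}{(\rho^2-1)(R^2-\rho^2)}|\xi|^2}\,d\rho&\mbox{in case (c)}.
\end{cases}
\end{equation}
In case (c), for $|x|=\ell$ and $|\xi|=1$, the function $\Phi$ is largest if $\xi\perp x$, and it then equals the integral in Theorem \ref{thm:sharp}(c). Hence, by \eqref{eq:factor}, in all cases
\begin{equation}\label{eq:kappa}
\kappa=\sup\{\Phi(x,\xi):\ x\in B,\ |\xi|\le|(\gamma^{-1})'(x)|\}.
\end{equation}

\subsection{Potentials}
Let $J$ be bounded. Off $[-1,1]$ the function $\omega_J$ is superharmonic, so it is the Green potential of a positive measure $\beta$ on $\overline J$. Differentiating the Green function of $\widehat\C\setminus[-1,1]$ gives
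\[
\p_\perp\omega_J(x)=\frac1{\sqrt{1-x^2}}\int\frac{\sqrt{y^2-1}}{|y-x|}\,d\beta(y),\qquad -1<x<1.
\]
In particular the maximum in (a) exists. If $J=-J$, the last integral is even and convex in $x$. Thus (a) and (b) give the same value for symmetric $J$, and $\kappa\,\p_\perp\omega_J\ge(1-x^2)^{-1/2}=\p_\perp g_\infty$. It follows that in case (b)
\begin{equation}\label{eq:sub}
\kappa\omega_J-g_\infty\mbox{ is subharmonic off $\overline J$, and }\p_\perp(\kappa\omega_J-g_\infty)\ge0\mbox{ on }(-1,1).
\end{equation}
This function vanishes on $[-1,1]$ and tends to $-\infty$ at infinity. So its maximum over $\overline J$ is nonnegative, that is, $\kappa\ge g_\infty(R)\ge\log R$. Together with \eqref{eq:Phi} this shows that in all cases
\begin{equation}\label{eq:angular}
|x\wedge\xi|\log R\le\Phi(x,\xi).
\end{equation}
For $J_0=\{R_1<|y|<R_2\}$ and $\Pi(z)=(z^2-1)(R_1^2-z^2)(R_2^2-z^2)$, the function $\omega_{J_0}$ is a multiple of $\re\int_1^z\Pi^{-1/2}$. Hence
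\begin{equation}\label{eq:omega}
\frac1{\p_\perp\omega_{J_0}(x)}=\int_1^{R_1}\sqrt{\frac{|\Pi(x)|}{\Pi(\rho)}}\,d\rho,
\end{equation}
which gives \eqref{eq:shell}.

For $\mu,\nu>0$ we further need the potentials
\[
V_{\mu,\nu}(z)=\re\int_1^z\sqrt{\mu^2-\nu q(z')}\,\frac{dz'}{z'},\qquad
q(z)=\begin{cases}\dfrac{z^2}{1-z^2}&\mbox{in case (b)},\\[8pt] \dfrac{z^2}{(1-z^2)(1-z^2/R^2)}&\mbox{in case (c)}.\end{cases}
\]
Here we use the principal square root, integrate in the upper half-plane, and set $V_{\mu,\nu}(\bar z)=V_{\mu,\nu}(z)$. Let $\rho_0\in(0,1)$ solve $\nu q(\rho_0)=\mu^2$. In case (c) we have $1/q=z^{-2}+z^2R^{-2}-1-R^{-2}$. Hence the radicand is nonpositive or infinite exactly on the real sets
\[
S_0=\{\rho_0\le|x|\le1\}\quad\mbox{and}\quad S_1=\{R\le|x|\le R/\rho_0\}.
\]
In case (b) the same holds with $S_1=\emptyset$. The integrand is odd, imaginary on $S_0\cup S_1$ and real on the rest of $\R$, and it has residue $\mu$ at $0$. Also $q$ increases on $(0,1)$ and, in case (c), decreases on $(R,\infty)$. We read off the following properties.
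\begin{itemize}
\item[(V1)] $V_{\mu,\nu}-\mu\log|z|$ is even, continuous on $\C$, and harmonic off $S_0\cup S_1$.
\item[(V2)] $V_{\mu,\nu}=0$ on $S_0$ and $V_{\mu,\nu}<0$ on $(-\rho_0,\rho_0)$. On $(\rho_0,1)$ we have $\p_\perp V_{\mu,\nu}(x)=\sqrt{\nu q(x)-\mu^2}/x>0$. In particular $V_{\mu,\nu}$ is subharmonic off $S_1$.
\item[(V3)] In case (c), $V_{\mu,\nu}\ge V_{\mu,\nu}(R)$ on $J$, with equality on $S_1$, and $\p_\perp V_{\mu,\nu}<0$ inside $S_1$. So $V_{\mu,\nu}-\mu\log|z|$ is superharmonic off $S_0$. It is continuous at $\infty$.
\item[(V4)] In case (b), $V_{\mu,\nu}=N\log|z|+O(1)$ at infinity, where $N=\sqrt{\mu^2+\nu}$. By the maximum principle, $V_{\mu,\nu}\le Ng_\infty$.
\end{itemize}

\begin{lem}[Barriers]\label{lem:barrier}
Let $(x_0,\xi_0)\in B\times\R^n$ and $\tau>\Phi(x_0,\xi_0)$. Put $\mu=|x_0\wedge\xi_0|$, $\ell=|x_0|$ (but $\ell=x_0$ if $n=1$), and $p=|x_0\cdot\xi_0|/|x_0|$ (but $p=|\xi_0|$ if $x_0=0$). There are a symmetric finite union $S\subset\overline J$ of compact nondegenerate intervals and an even function $v\in C(\C)$, bounded above and subharmonic off $S$, such that $V=v+\mu\log|z|$ satisfies, for some $p'>p$,
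\[
V\le0\mbox{ on }[-1,1],\qquad V<\tau\mbox{ on }S,\qquad V(z)\ge p'|\im z|\mbox{ near }\ell .
\]
\end{lem}

\begin{proof}
All functions $V$ below vanish on the real axis near $\ell$, are symmetric about it, and are harmonic on either side. So the last condition follows from $\p_\perp V(\ell)>p$.

Let $\mu=0$, so that $p=|\xi_0|$, and fix $\tau'$ with $\Phi(x_0,\xi_0)<\tau'<\tau$. In cases (a) and (b) take $S=\overline J$ and $V=\tau'\omega_S$. In case (c) take $S=\{R\le|y|\le R_2\}$ and $V=\tau'\omega_S$. This works for large $R_2$, since $|\xi_0|/\p_\perp\omega_S(\ell)\to\Phi(x_0,\xi_0)$ as $R_2\to\infty$ by \eqref{eq:omega}.

Let $\mu>0$. Define $\nu_0$ by $\nu_0q(\ell)=\ell^2|\xi_0|^2=\mu^2+\ell^2p^2$, and let $\nu$ be slightly larger than $\nu_0$. Then $\rho_0<\ell$ and $\p_\perp V_{\mu,\nu}(\ell)>p$. In case (c) we have
\begin{equation}\label{eq:height}
V_{\mu,\nu_0}(R)=\Phi(x_0,\xi_0),
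\end{equation}
so we may take $V=V_{\mu,\nu}$ and $S=S_1$. In case (b) take $V=V_{\mu,\nu}+N(\kappa\omega_J-g_\infty)$ and $S=\overline J$. By (V4), $V$ is bounded near infinity and $V\le N\kappa$ on $S$. Here $N\kappa<\tau$, because $\mu^2+\nu_0\le|\xi_0|^2$. The other properties follow from (V1), (V2) and \eqref{eq:sub}.
\end{proof}

\subsection{Two estimates for weighted Cauchy transforms}
Both estimates rest on the following pointwise form of H\"ormander's theorem.

\begin{lem}\label{lem:dbar}
Let $S\subset\R$ be compact and let $v\in C(\C)$ be bounded above and subharmonic off $S$. Let $\alpha$ be smooth, supported in a fixed compact subset of $\C\setminus S$, with $|\alpha|\le e^{\lambda v}$. Then $\bar\p\psi=\alpha$ has a solution in $\C\setminus S$ which is bounded at infinity and satisfies $|\psi|\le e^{\lambda(v+o(1))}$, uniformly in $\alpha$ and on compact subsets of $\C\setminus S$. If $v$ is continuous at $\infty$, the bound holds on compact subsets of $\widehat\C\setminus S$.
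\end{lem}

\begin{proof}
By \cite[Theorem 4.4.2]{Hor90} there is a solution with
\[
\int_{\C\setminus S}|\psi|^2e^{-2\lambda v}(1+|z|^2)^{-2}\le\int|\alpha|^2e^{-2\lambda v}\le C.
\]
Since $v$ is bounded above, the Laurent series of $\psi$ at infinity contains no positive powers. On a disc $D$ with centre $z$ and radius $\eta$ we have $|\psi(z)|\le C\eta^{-1}\|\psi\|_{L^2(D)}+C\eta\sup_D|\alpha|$. As $v$ is continuous and $\eta$ is arbitrary, this gives the pointwise bound. The last claim follows from the maximum principle outside large discs.
\end{proof}

\begin{prop}[Approximation]\label{prop:approx}
Let $S\subset\overline J$ be a symmetric finite union of compact nondegenerate intervals, and let $v$ be even and as in Lemma \ref{lem:dbar}. Let $\zeta\in C_c^\infty(\C\setminus S)$ be even and $\delta>0$. Then the following holds for all large $\lambda$ and all $Y$. If $G$ is even and entire with $|G|\le e^{\lambda(v-2\delta)}$ on $\supp\nabla\zeta$, there is $f\in L^2(W')$ whose only component $f_Y$ is supported in $S$ and satisfies
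\[
|f_Y(y)|\le C|y|^me^{\lambda v(y)},\qquad |(Tf)_Y(x)-x^m\zeta(x)G(x)|\le|x|^me^{\lambda(v(x)-\delta)}\ \mbox{ on }[-1,1].
\]
\end{prop}

\begin{proof}
By \eqref{eq:cauchy} it suffices to find $u$ on $S$ with
\begin{equation}\label{eq:u}
|u|\le e^{\lambda v},\qquad \Big|\zeta(x)G(x)-\int_S\frac{u(y)\,dy}{y-x}\Big|\le e^{\lambda(v(x)-\delta)}\ \mbox{ on }[-1,1].
\end{equation}
Indeed, for $n\ge2$ the odd part of $u$ then satisfies \eqref{eq:u} as well, and we take $f_Y=2|S^{n-1}|^{-1}\operatorname{sgn}(y)y^mu$.

\emph{Step 1: A holomorphic approximation.} Fix $y_0\in S$ and solve $\bar\p\psi=(z-y_0)G\bar\p\zeta$ by Lemma \ref{lem:dbar}. Then $H=\zeta G-\psi/(z-y_0)$ is holomorphic off $S$ and vanishes at infinity. On compact subsets of $\C\setminus S$ we have $|H-\zeta G|\le e^{\lambda(v-2\delta+o(1))}$. For small $\eta>0$ the positively oriented contour $\Gamma=\{\dist(z,S)=\eta\}$ misses $\supp\zeta$. Therefore
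\[
H(x)=-\frac1{2\pi i}\int_\Gamma\frac{H(z)\,dz}{z-x}\ \mbox{ on }[-1,1],\qquad |H|\le e^{\lambda(v-2\delta+o(1))}\ \mbox{ on }\Gamma .
\]

\emph{Step 2: Moving the density to $S$.} Cut $S$ into finitely many intervals $S^l$ of length at most $\eta_0$, and let $D^l$ be the disc of radius $\eta_0$ about the midpoint of $S^l$. We fix $\eta_0$ so small that $v$ oscillates by at most $\delta/2$ on each $D^l$ and that $\dist(S,[-1,1])>2\eta_0$. Let $\eta<\eta_0/2$, and divide $\Gamma$ into pieces $\Gamma^l\subset D^l$ lying within distance $\eta$ of $S^l$.

Let $k_l(z,y)$ be the reproducing kernel of the polynomials of degree at most $N=\lceil C_1\lambda\rceil$ in $L^2(S^l)$. By (P1) and (P2), $|k_l(z,y)|\le CN^Ce^{CN\sqrt\eta}$ on $\Gamma^l\times S^l$, with $C$ independent of $\eta$ and $C_1$. For $x\in[-1,1]$ the function $1/(\cdot-x)$ is within $C2^{-N}$ of its Taylor polynomial of degree $N$ on $D^l$. Hence
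\[
\Big|\frac1{z-x}-\int_{S^l}\frac{k_l(z,y)}{y-x}\,dy\Big|\le CN^Ce^{CN\sqrt\eta}\,2^{-N}\qquad(z\in\Gamma^l).
\]
Define $u(y)=-\frac1{2\pi i}\int_{\Gamma^l}H(z)k_l(z,y)\,dz$ on $S^l$. Choose first $C_1$ with $C_1\log2>\sup v-\min_{[-1,1]}v$, and then $\eta$ with $CC_1\sqrt\eta<\delta/2$. Then \eqref{eq:u} holds for large $\lambda$.
\end{proof}

The converse is a two constants theorem with a weight.

\begin{prop}[Propagation of smallness]\label{prop:small}
Let $\tau>0$. In cases (a) and (b) let $\mu=m=0$ and $V=\tau\omega_J$. In case (c) let $V=V_{\mu,\nu}$ with $V(R)\ge\tau$, and let $Y$ depend on $\lambda$ in such a way that $m/\lambda\to\mu$. Assume that, along a sequence $\lambda\to\infty$, the functions $f=f_\lambda\in L^2(W')$ satisfy
\[
\|f\|\le Ce^{\tau\lambda},\qquad\|w^sTf\|\le C.
\]
Then the holomorphic extension $F$ of $(Tf)_Y$ given by \eqref{eq:cauchy} satisfies $|F|\le e^{\lambda(V+o(1))}$ locally uniformly in $\C\setminus\overline J$ (with the origin removed in case (c)).
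\end{prop}

\begin{proof}
Put $v=V-\mu\log|z|$, and let $S_0=[-1,1]$ in cases (a) and (b). In all cases $v$ is continuous on $\widehat\C$, superharmonic off $S_0$ and harmonic off $S_0\cup\overline J$. Write
\[
F=z^mG,\qquad G(z)=\int_J\frac{u(y)\,dy}{y-z},\qquad \|y^mu\|_{L^2(J)}\le Ce^{\tau\lambda}.
\]
We fix $\delta>0$ and show that $|G|\le e^{\lambda(v+2\delta+o(1))}$ on compact subsets of $\C\setminus\overline J$.

\emph{Step 1: Near $S_0$.} We have $|F|\le Ce^{\tau\lambda}$ on a fixed neighbourhood of $[-1,1]$. By (P3), on a smaller one $F$ is within $1$ of a polynomial of degree $O(\lambda)$. By $\|w^sTf\|\le C$ and (P1), this polynomial is $O(\lambda^C)$ on $[-1,1]$. By (P2), $|F|\le e^{\delta\lambda}$ on a neighbourhood of $[-1,1]$ which is independent of $\lambda$. Since $V=0$ on $S_0$, we get $|G|\le e^{\lambda(v+2\delta)}$ on a fixed open neighbourhood $\mathcal N$ of $S_0$.

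\emph{Step 2: Away from $S_0$.} Let $z_0$ range over a compact subset of $\C\setminus(\overline J\cup\mathcal N)$. On a disc of fixed radius about $z_0$ we have $v=\re\mathcal V$ with $\mathcal V$ holomorphic. Let $\zeta$ be a cutoff on this disc which equals $1$ near $z_0$. We apply Lemma \ref{lem:dbar}, with $S_0$ and $-v$, to define
\[
H=\zeta e^{\lambda(\mathcal V(z_0)-\mathcal V)}-\frac{z-z_0}{z-1}\,\psi,\qquad \bar\p\psi=\frac{z-1}{z-z_0}\,e^{\lambda(\mathcal V(z_0)-\mathcal V)}\,\bar\p\zeta .
\]
As $1\in S_0$, the function $H$ is holomorphic in $\widehat\C\setminus S_0$. It satisfies $H(z_0)=1$, and $|H|\le e^{\lambda(v(z_0)-v+o(1))}$ on compact subsets. Let $\Gamma\subset\mathcal N$ be a fixed positively oriented contour closely surrounding $S_0$. We apply the residue theorem to $z\mapsto H(z)/((y-z)(z-z_0))$ and integrate against $u(y)$. This gives
\[
G(z_0)=\int_J\frac{H(y)u(y)}{y-z_0}\,dy-\frac1{2\pi i}\int_\Gamma\frac{H(z)G(z)}{z-z_0}\,dz .
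\]
By Step 1 the second term is at most $e^{\lambda(v(z_0)+2\delta+o(1))}$. On $J$ we have $\frac m\lambda\log|y|+v\ge\tau-o(1)$ uniformly. Indeed, if $\mu>0$, the left hand side equals $\frac m{\lambda\mu}V+(1-\frac m{\lambda\mu})v$, where $V\ge\tau$ and $v$ is bounded. By Cauchy--Schwarz the first term is thus at most $e^{\lambda(v(z_0)+o(1))}$.
\end{proof}

\section{Proof of Theorem \ref{thm:sharp}}\label{sec:proof}

We first construct controls for polynomials (Lemma \ref{lem:poly}) and for Gaussians (Lemma \ref{lem:gauss}). These are combined in Proposition \ref{prop:wave}, which yields the upper bound. Lemma \ref{lem:hard} provides the targets for the lower bound.

\begin{defi}
Let $L\in\{K,E,T\}$. A family $g_\lambda\in L^2(B)$, possibly depending on further parameters, is \emph{$L$-reachable at rate $\tau$} if $[g_\lambda]^{W_0}_{L,e^{\tau\lambda}}=\Oi$ uniformly, for some fixed bounded open $W_0\subset W'$.
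\end{defi}

This property is preserved under finite sums, multiplication by powers of $\lambda$, and errors $\Oi$. By \eqref{eq:riesz}, if $g_\lambda$ is $T$-reachable, then $w^sg_\lambda$ is $E$-reachable at the same rate.

\begin{lem}[From $E$ to $K$]\label{lem:EK}
Suppose that $g_\lambda$ is within $\Oi$ of a polynomial of degree $O(\lambda)$, and that $A^{-1}g_\lambda$ is $E$-reachable at rate $\tau$. Then $g_\lambda$ is $K$-reachable at rate $\tau$.
\end{lem}

\begin{proof}
Let $p$ be a polynomial of degree $O(\lambda)$. Since $w^2p\in H^2_0(B)$, (P1) gives
\[
\|p\|^2\le C\lambda^C(p,w^2p)=C\lambda^C(A^{-1}p,A(w^2p))\le C'\lambda^{C'}\|A^{-1}p\|\,\|p\| .
\]
By assumption there is $f$ with $e^{-\tau\lambda}\|f\|+\|A^{-1}(Kf-g_\lambda)\|=\Oi$. The function $Kf$ is holomorphic and $O(e^{\tau\lambda})$ in a fixed complex neighbourhood of $\overline B$. By (P3), $Kf-g_\lambda=p+\Oi$ with $\deg p=O(\lambda)$. Then $A^{-1}p=\Oi$, and hence $p=\Oi$.
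\end{proof}

\begin{lem}[Polynomials]\label{lem:poly}
Let $\mu\ge0$ and $\tau>\mu\log R$. There is $\delta>0$ such that, for $p$ ranging over $\Pol(\mu\lambda,\delta\lambda)$, the family $\{w^sp:\|w^sp\|\le1\}$ is $E$-reachable and the family $\{p:\|p\|\le1\}$ is $K$-reachable at rate $\tau$.
\end{lem}

\begin{proof}
Choose $S\subset\overline J$ as in Proposition \ref{prop:approx} and $c>0$ such that $c+\mu\log\max_S|y|<\tau$, and put $v=c\,\omega_S$. Let $\zeta\in C_c^\infty(\{|z|<R\})$ be even and equal to $1$ near $[-1,1]$. Then $v\ge3c'$ on $\supp\nabla\zeta$ for some $c'>0$.

Let $\|w^sp\|\le1$ and write $p_Y=z^mG$. Then $G$ is an even polynomial of degree at most $2\delta\lambda+1$, and $\|G\|_{L^2(1-2\eta,1-\eta)}\le C_\eta(1-2\eta)^{-m}$ for small $\eta>0$. By (P1) and (P2) on this interval,
\[
|G|\le(1-2\eta)^{-\mu\lambda}C_\eta^{\,\delta\lambda+1}\quad\mbox{on }\supp\zeta .
\]
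If we choose first $\eta$ and then $\delta$ small, this is at most $e^{c'\lambda}$ for large $\lambda$. Proposition \ref{prop:approx} approximates $p_Y$ up to $e^{-c'\lambda}$ by a control which is exponentially smaller than $e^{\tau\lambda}$. Only $O(\lambda^{n-1})$ harmonics occur, so $p$ is $T$-reachable. This proves the first claim. The second follows from the first, \eqref{eq:dkk} and Lemma \ref{lem:EK}.
\end{proof}

Next we consider the entire functions $g_{x,\xi}(y)=\exp\big(i\lambda\xi\cdot y-\lambda\sum_l(y_l-x_l)^2\big)$.

\begin{lem}[Gaussians]\label{lem:gauss}
Let $x_0\in B$ and $\Phi(x_0,\xi_0)<\tau$. Then the family $g_{x,\xi}$, with $(x,\xi)$ in a small neighbourhood of $(x_0,\xi_0)$, is $T$-reachable at rate $\tau$.
\end{lem}

\begin{proof}
We use the barrier and the notation of Lemma \ref{lem:barrier}.

\emph{Step 1: Comparison with the barrier.} For $z=\rho+i\rho'$ and $\theta\in S^{n-1}$ (with $\theta=1$ if $n=1$),
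\[
\lambda^{-1}\log|g_{x_0,\xi_0}(z\theta)|=-\rho'\xi_0\cdot\theta-|\rho\theta-x_0|^2+\rho'^2 .
\]
For $z$ near $\ell$ this is at most $p|\rho'|+C\rho'^2-(\rho-\ell)^2$. This is clear if $n=1$ or $x_0=0$. Otherwise write $x_0=\ell\theta_0$, and use $|\rho\theta-x_0|^2=(\rho-\ell)^2+\rho\ell|\theta-\theta_0|^2$ and $|\xi_0\cdot\theta|\le p+|\xi_0||\theta-\theta_0|$. Since $p'>p$, the bound is strictly less than $V(z)$ on a small punctured disc about $\ell$.

Let $\zeta$ be an even cutoff, supported in this disc and its mirror image, with $\zeta=1$ near $\ell$. If $n\ge2$ we arrange that $0\notin\supp\nabla\zeta$. By continuity there is $\delta>0$ such that, for $(x,\xi)$ near $(x_0,\xi_0)$ and large $\lambda$, all components of $g=g_{x,\xi}$ satisfy
\[
|g_Y|\le e^{\lambda(V-3\delta)}\mbox{ on }\supp\nabla\zeta,\qquad |(1-\zeta)g_Y|\le e^{-\delta\lambda}\mbox{ on }[-1,1].
\]

\emph{Step 2: The degrees with $|m/\lambda-\mu|\le\eta$.} The function $G=z^{-m}g_Y$ is even and entire, since $Y$ is orthogonal to polynomials of degree less than $m$. For small $\eta$ we have $|G|\le e^{\lambda(v-2\delta)}$ on $\supp\nabla\zeta$, so Proposition \ref{prop:approx} applies. On $S$ we have $|y|^me^{\lambda v}\le e^{\lambda(V+C\eta)}$, and on $[-1,1]$ we have $|\rho|^me^{\lambda v}\le e^{C\eta\lambda}$. If $\mu>0$, the latter follows from $(\mu-\eta)\log|\rho|+v=(1-\eta/\mu)V+(\eta/\mu)v$. Hence, if $\eta$ is fixed small enough, each of these $O(\lambda^{n-1})$ components is approximated up to an exponentially small error, by a control which is exponentially smaller than $e^{\tau\lambda}$.

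\emph{Step 3: The remaining degrees.} We shrink the neighbourhood of $(x_0,\xi_0)$. Up to an exponentially small error we may then cut $g$ off to a set on which $||y\wedge\xi|-\mu|\le\eta/2$. By Lemma \ref{lem:loc}(i) the remaining components contribute $\Oi$.
\end{proof}

Fix $\chi\in C^\infty(\R,[0,1])$ with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$, and put $\chi_\lambda=\chi(\lambda^{3/2}w)$.

\begin{prop}\label{prop:wave}
Let $b$ and $\phi$ range over bounded subsets of $C^\infty(\overline B)$, with $\phi$ real and $\Phi(x,\nabla\phi(x))\le\kappa$ in $B$. Then $\chi_\lambda be^{i\lambda\phi}$ is both $E$-reachable and $K$-reachable at every rate $\tau>\kappa$.
\end{prop}

\begin{proof}
Choose $\mu$ with $\kappa<\mu\log R<\tau$, and take $\delta$ from Lemma \ref{lem:poly}. We split $b=b_0+b_1$, where $b_1=b\,\chi(2\delta^{-2}w|\nabla\phi|^2)$.

\emph{Step 1: The boundary layer and low frequencies.} On $\supp b_0$ we have $w|\nabla\phi|^2\le\delta^2$. By \eqref{eq:angular}, also $|x\wedge\nabla\phi|\le\kappa/\log R<\mu$. Since $\chi_\lambda$ and $w$ are radial, both parts of Lemma \ref{lem:loc} apply to the amplitudes $\chi_\lambda b_0$ and $w^{-s}\chi_\lambda b_0$. Thus, up to $\Oi$, the function $\chi_\lambda b_0e^{i\lambda\phi}$ lies both in $\Pol(\mu\lambda,\delta\lambda)$ and in $w^s\Pol(\mu\lambda,\delta\lambda)$. By Lemma \ref{lem:poly} it is $K$-reachable and $E$-reachable.

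\emph{Step 2: The interior part, for $E$.} The functions $b_1$ are supported in a fixed compact subset of $B$, so $\chi_\lambda b_1=b_1$ for large $\lambda$. Let $\tilde b_\lambda$ be any family which is bounded in $C^\infty$ and supported in $\supp b_1$, and put $u=w^{-s}\tilde b_\lambda e^{i\lambda\phi}$. The FBI inversion formula (see \cite[Chapter 3]{Mar02}) reads
\[
u=c_n\lambda^{3n/2}\iint(u,g_{x,\xi})\,g_{x,\xi}\,dx\,d\xi .
\]
The graphs of $\nabla\phi$ over $\supp b_1$ lie in a fixed compact subset of $\{\Phi\le\kappa\}\subset B\times\R^n$. We cover it by finitely many of the neighbourhoods from Lemma \ref{lem:gauss}. Outside their union, nonstationary phase gives $(u,g_{x,\xi})=O(\lambda^{-l}(1+|x|+|\xi|)^{-l})$ for every $l$. By Minkowski's inequality for the norm \eqref{eq:tik}, $u$ is $T$-reachable. So $\tilde b_\lambda e^{i\lambda\phi}$, and in particular $b_1e^{i\lambda\phi}$, is $E$-reachable at rate $\tau$.

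\emph{Step 3: The interior part, for $K$.} On $\supp b_1$ we have $|\nabla\phi|\ge\delta/2$. For amplitudes $\tilde b$ supported there, the standard expansion for pseudodifferential operators \cite[Chapter VIII]{Tay81} gives, on $\overline B$,
\[
(-\D)^s(\tilde be^{i\lambda\phi})\sim\lambda^{2s}e^{i\lambda\phi}\Big(|\nabla\phi|^{2s}\tilde b+\sum_{l\ge1}\lambda^{-l}L_l\tilde b\Big),
\]
where the $L_l$ are differential operators. Solving recursively and summing asymptotically, we find $\tilde b_\lambda$ as in Step 2 with $A^{-1}(b_1e^{i\lambda\phi})=\tilde b_\lambda e^{i\lambda\phi}+\Oi$. This is $E$-reachable by Step 2. By Lemma \ref{lem:loc}, used with large parameters, $b_1e^{i\lambda\phi}$ is within $\Oi$ of a polynomial of degree $O(\lambda)$. Lemma \ref{lem:EK} completes the proof.
\end{proof}

For the lower bound we return to the original set $W$.

\begin{lem}[Expensive targets]\label{lem:hard}
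Let $0<\tau<\kappa$. There are $g_\lambda\in C_c^\infty(B)$ with
\begin{equation}\label{eq:freq}
\|g_\lambda\|=1,\qquad\|(\lambda^{-2}\D+1)g_\lambda\|\to0,\qquad\|g_\lambda\|_{H^l}=O(\lambda^l)\mbox{ for all }l\ge0,
\end{equation}
such that $(Ef_\lambda,g_\lambda)\to0$ for every sequence $\lambda\to\infty$ and all $f_\lambda\in L^2(W)$ with $\|f_\lambda\|\le e^{\tau\lambda}$ and $\|Ef_\lambda\|\le C$.
\end{lem}

\begin{proof}
We obtain $g_\lambda$ by normalizing a function $\tilde g_\lambda=be^{i\lambda\phi-\lambda\psi}$. Here $b\in C_c^\infty(B)$, $\psi\ge0$, and on the zero set of $\psi$, which is a point or a sphere, we have $b\neq0$ and $|\nabla\phi|=1$. The normalizing factor grows polynomially and $|g_\lambda|^2$ concentrates on this zero set, so \eqref{eq:freq} follows by differentiation. It remains to arrange that $(Ef_\lambda,\tilde g_\lambda)=\Oi$. Put $f'=U_0^{-1}(|w|^{-s}f_\lambda)\in L^2(W')$. By \eqref{eq:riesz}, $Ef_\lambda=c'_{n,s}w^sU_0Tf'$. Hence $f'$ satisfies the two norm bounds in Proposition \ref{prop:small}.

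\emph{Cases (a) and (b).} Choose $\ell\in(-1,1)$, with $\ell>0$ in case (b), and $p$ such that $\tau\p_\perp\omega_J(\ell)<p<1$. Let $\rho=x$ in case (a) and $\rho=|x|$ in case (b). With a cutoff $\zeta$ on a small interval about $\ell$, equal to $1$ near $\ell$, we set
\[
\tilde g_\lambda=w^{-s}\rho^{1-n}\zeta(\rho)e^{-i\lambda\rho-\lambda(\rho-\ell)^2}.
\]
Then $(Ef_\lambda,\tilde g_\lambda)=c\int F(\rho)\zeta(\rho)e^{i\lambda\rho-\lambda(\rho-\ell)^2}d\rho$, where $F=(Tf')_Y$ with $m=0$. By Proposition \ref{prop:small}, for $z=\rho+i\rho'$ near $\ell$ with $\rho'\ge0$,
\[
\lambda^{-1}\log|F(z)e^{i\lambda z-\lambda(z-\ell)^2}|\le-(1-p)\rho'+\rho'^2-(\rho-\ell)^2+o(1).
\]
Replacing a short interval about $\ell$ by the upper semicircle over it, we see that the integral is exponentially small.

\emph{Case (c).} By the definition of $\kappa$ there are $\ell\in(0,1)$, $x_0=-\ell e_1$ and $\xi_0\perp x_0$ with $|\xi_0|=|(\gamma^{-1})'(x_0)|$ and $\Phi(x_0,\xi_0)>\tau$. Let $\mu=\ell|\xi_0|$ and $\nu_0q(\ell)=\mu^2$. By \eqref{eq:height} we can choose $\nu<\nu_0$ such that $V=V_{\mu,\nu}$ still satisfies $V(R)\ge\tau$. Then $\rho_0>\ell$. By (V2), $V\le-2c<0$ on a compact interval $I_0\subset(0,1)$ centred at $\ell$. Let $\zeta$ be a cutoff supported in $\{|x|\in I_0\}$ and equal to $1$ near $x_0$, and set
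\[
\tilde g_\lambda=w^{-s}U_0(\zeta g_{x_0,\xi_0}),\qquad\mbox{so that}\qquad (Ef_\lambda,\tilde g_\lambda)=c'_{n,s}(Tf',\zeta g_{x_0,\xi_0}).
\]
The phase $\xi_0\cdot\gamma$ has a gradient of length one at $\gamma^{-1}(x_0)$, as required. There is $\eta>0$ such that $|(Tf')_Y|\le e^{-c\lambda}$ on $I_0$ whenever $\lambda$ is large and $|m/\lambda-\mu|\le\eta$; otherwise a subsequence would contradict Proposition \ref{prop:small}. These $O(\lambda^{n-1})$ harmonics contribute an exponentially small amount. The remaining part of $\zeta g_{x_0,\xi_0}$ is $\Oi$, as in Step 3 of Lemma \ref{lem:gauss}. It is supported in $\{|x|\in I_0\}$, where $Tf'$ is bounded in $L^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
\emph{Step 1: Truncation of the target.} For $h\in\widetilde H^r(B)$ and small $\delta>0$ we have
\begin{equation}\label{eq:layer}
\|h\|_{L^2(\{|x|>1-\delta\})}\le C\delta^r\|h\|_{H^r}.
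\end{equation}
Indeed, if $|x|>1-\delta$, then one of the vectors $e\in\{\pm\sqrt n\,e_1,\dots,\pm\sqrt n\,e_n\}$ satisfies $|x+l\delta e|>1$ for all $l\ge1$. So $|h(x)|$ is the modulus of the forward difference of order $\lceil r\rceil$ with step $\delta e$. By Plancherel's theorem this difference has $L^2$ norm at most $C\delta^r\|h\|_{H^r}$.

Let $Z_\lambda h=(\chi_\lambda\circ\gamma)\,1_{\{|D|\le\lambda\}}h$ on $B$. Then $\|Z_\lambda h\|\le\|h\|$, and \eqref{eq:layer} gives
\begin{equation}\label{eq:jackson}
\|h-Z_\lambda h\|\le(\lambda^{-r}+C\lambda^{-3r/2})\|h\|_{H^r}.
\end{equation}
For $|\xi|\le1$ we have $(\chi_\lambda\circ\gamma)e^{i\lambda x\cdot\xi}=U_{\pm s}(\chi_\lambda b_\pm e^{i\lambda\phi})$, with fixed $b_\pm\in C^\infty(\overline B)$ and $\phi=\xi\cdot\gamma^{-1}$. By \eqref{eq:kappa}, Proposition \ref{prop:wave} applies to these phases. The function $Z_\lambda h$ is a superposition of these waves with total mass at most $C\lambda^n\|h\|$. By \eqref{eq:transfer}, for every $\tau_1>\kappa$,
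\begin{equation}\label{eq:Z}
[Z_\lambda h]_{K,e^{\tau_1\lambda}}+[Z_\lambda h]_{E,e^{\tau_1\lambda}}=\Oi\|h\| .
\end{equation}

\emph{Step 2: The upper bound.} Let $h\ne0$ be as in \eqref{eq:aniso} and $\kappa<\tau_1<\tau$. We apply Lemma \ref{lem:stat} to $g=Z_\lambda h$ and use \eqref{eq:jackson} and \eqref{eq:Z} for each $t$. For $\lambda\ge\lambda_0$, with $\lambda_0$ independent of $h$, we obtain a control with
\[
\|f\|\le Ce^{\tau_1\lambda}\|\p_th\|,\qquad\|P_sf-h\|<(\tau/\tau_1)^r\lambda^{-r}\|h\|_{L^2(I,H^r)} .
\]
The choice $\lambda=\lambda_0+(\tau/\tau_1)(\|h\|_{L^2(I,H^r)}/\epsilon)^{1/r}$ proves \eqref{eq:aniso}.

Now let $\|h\|_{\widetilde H^r(Q)}\le1$. We convolve $h$ in time with a nonnegative mollifier supported in $(0,\epsilon^{2/\min(r,1)})$. The result $\tilde h$ vanishes for $t\le-1$ and satisfies $\|h-\tilde h\|\le C\epsilon^2$, $\|\tilde h\|_{L^2(I,H^r)}\le1$ and $\|\p_t\tilde h\|\le C\epsilon^{-C}$. Applying \eqref{eq:aniso} to $\tilde h$ with the error $\epsilon-C\epsilon^2$ gives $\limsup\epsilon^{1/r}\log\cost_r(\epsilon)\le\tau$ for every $\tau>\kappa$.

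\emph{Step 3: The lower bound.} Let $0<\tau<\kappa$ and $0<\delta<1/2$. Take $g_\lambda$ from Lemma \ref{lem:hard} and a real $\vartheta\in C_c^\infty(I)$ with $\|\vartheta\|=1$, and put $h_\lambda=\vartheta(t)g_\lambda(x)$. By \eqref{eq:freq} the Fourier transform of $g_\lambda$ concentrates on $|\xi|=(1+o(1))\lambda$. Hence $g_\lambda\rightharpoonup0$ in $L^2$, and $\|h_\lambda\|_{\widetilde H^r(Q)}=(1+o(1))\lambda^r$.

We claim that for large $\lambda$ no $f$ with $\|f\|\le e^{\tau\lambda}$ satisfies $\|P_sf-h_\lambda\|\le1-\delta$. Otherwise, along a sequence, $u=P_sf$ satisfies $\|u\|\le2$ and $|(u,h_\lambda)|\ge\delta$. Let $f_\lambda=\int\vartheta f\,dt$, so that $\|f_\lambda\|\le e^{\tau\lambda}$. Integrating $A^{-1}\p_tu+u=Ef$ against $\vartheta$ gives
\[
Ef_\lambda=\int\vartheta u\,dt-A^{-1}\int\vartheta'u\,dt .
\]
Thus $\|Ef_\lambda\|\le C$, and
\[
(u,h_\lambda)=(Ef_\lambda,g_\lambda)+\Big(\int\vartheta'u\,dt,\,A^{-1}g_\lambda\Big)\to0
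\]
by Lemma \ref{lem:hard} and the compactness of $A^{-1}$. This contradiction proves the claim.

Given a small $\epsilon$, let $\lambda^r=(1-2\delta)/\epsilon$. Then $\epsilon\|h_\lambda\|_{\widetilde H^r(Q)}\le1-\delta$, and normalizing $h_\lambda$ gives $\cost_r(\epsilon)\ge\epsilon e^{\tau\lambda}$. Therefore $\liminf\epsilon^{1/r}\log\cost_r(\epsilon)\ge\tau(1-2\delta)^{1/r}$. Letting $\delta\to0$ and $\tau\to\kappa$ proves \eqref{eq:limit}.
\end{proof}

\section{Extensions to More General Control Sets and Operators}\label{sec:ext}

\subsection{Arbitrary control sets}

\begin{proof}[Proof of Theorem \ref{thm:general}]
\emph{Step 1: Proof of \eqref{eq:twosided}.} The cost decreases when $W$ is enlarged. Every $W$ contains a ball and is contained in a shell $\{R_1<|y|<R_2\}$ with $R_1>1$. Theorem \ref{thm:sharp} applies to both, and the integral \eqref{eq:shell} is strictly larger than
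\[
\int_1^{R_1}\frac{\rho\,d\rho}{\sqrt{(\rho^2-1)(R_1^2-\rho^2)}}=\frac\pi2 .
\]
It tends to this value as $R_1\to1$ and $R_2\to\infty$, so $\pi/2$ is optimal.

\emph{Step 2: A stationary estimate.} For \eqref{eq:nobc} we may assume that $W$ is a ball. We claim that for integers $k\ge1$, with $M=e^{Ck}$,
\begin{equation}\label{eq:H1}
[h]_{K,M}+[h]_{E,M}\le Ck^{-1}\|h\|_{H^1(B)},\qquad h\in H^1(B).
\end{equation}
The maps $U_{\pm s}$ are isomorphisms of $H^1(B)$, so by \eqref{eq:transfer} we may work in the model geometry. Lemma \ref{lem:poly}, with $\mu=1$ and $\lambda$ a large multiple of $k$, gives
\[
[p]^{W_0}_{K,M}\le Ck^{-1}\|p\|,\qquad[w^sp]^{W_0}_{E,M}\le Ck^{-1}\|w^sp\|\qquad\mbox{if }\deg p\le3k .
\]
By \eqref{eq:eigen}, the operator $\mathcal D-\D_{S^{n-1}}$ has the eigenvalue $N(N+n)$ on the basis elements of degree $N$. Its quadratic form is at most $\|\nabla h\|^2$. So the orthogonal projection $p$ of $h$ onto the polynomials of degree at most $k$ satisfies $\|h-p\|\le k^{-1}\|\nabla h\|$. This proves \eqref{eq:H1} for $K$.

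For $E$ we approximate $w^{-s}$. Let $T_k$ be the Chebyshev polynomial and $\Theta(y)=(1-T_k(1-2y))/(2k^2y)$. This is a polynomial with $0\le\Theta(y)\le\min(1,k^{-2}y^{-1})$ on $(0,1]$ and $\Theta\ge1$ on $(-\infty,0]$. Hence
\[
q_k(y)=\frac{\sin\pi s}\pi\int_0^\infty\frac{\rho^{-s}}{\rho+y}\Big(1-\frac{\Theta(y)}{\Theta(-\rho)}\Big)d\rho
\]
is a polynomial of degree less than $k$. Without the bracket the right hand side equals $y^{-s}$, so $0\le1-y^sq_k(y)\le\Theta(y)$ on $(0,1]$. Therefore
\[
\|h-w^sq_k(w)p\|\le\|\Theta(w)h\|+\|h-p\|\le Ck^{-1}\|h\|_{H^1(B)}.
\]
Here we used $\int_0^1\Theta^2\le2k^{-2}$, the trace inequality on the spheres with radii in $[1/2,1]$, and $\Theta(w)\le Ck^{-2}$ for $|x|\le1/2$. This proves \eqref{eq:H1} for $E$.

\emph{Step 3: Proof of \eqref{eq:nobc}.} For $h\in H^1(Q)$ let $g=\chi(k^2(t+1))h$. Since $\sup_t\|h(t)\|\le C\|h\|_{H^1(Q)}$, we have $\|h-g\|\le Ck^{-1}\|h\|_{H^1(Q)}$. Also $\|\p_tg\|\le Ck^2\|h\|_{H^1(Q)}$. Lemma \ref{lem:stat} and \eqref{eq:H1} give a control with
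\[
\|P_sf-h\|\le C_1k^{-1}\|h\|_{H^1(Q)},\qquad\|f\|\le Ce^{Ck}\|h\|_{H^1(Q)} .
\]
It remains to take $k=1+\lceil C_1\|h\|_{H^1(Q)}/\epsilon\rceil$.
\end{proof}

\begin{rmk}\label{rmk:small}
Let $n\ge2$, fix $c\in(0,1)$ and $y_0$ with $|y_0|>1$, and suppose that $B_{c\delta}(y_0)\subset W\subset B_\delta(y_0)$. Then the lower and the upper limit in \eqref{eq:twosided} both equal
\[
\frac{|y_0|+1}{|y_0|-1}\,\log\frac1\delta+O(1)\qquad\mbox{as }\delta\to0 .
\]
Indeed, for both balls $a=|y_0|^{-1}+O(\delta)$ and $R$ is comparable to $1/\delta$, while the integral in Theorem \ref{thm:sharp}(c) decreases in $\ell$ from $\log R+O(1)$ to $\log R$.
\end{rmk}

\subsection{The fractional wave equation}
Replace $\p_t$ by $\p_t^2$ in \eqref{eq:main} and impose zero Cauchy data at $t=-1$. For this problem \cite{RS20a} bounds $\cost_2(\epsilon)$ by $C\exp(C\epsilon^{-\sigma})$ with an unspecified $\sigma$. The optimal value is $\sigma=1/2$, and the constant is the same as for the heat equation.

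\begin{thm}[Sharp cost for the wave equation]
For all $s\in(0,1)$ and $r>0$, the statements \eqref{eq:limit} and \eqref{eq:twosided} also hold for the fractional wave equation, with the same $\kappa(W)$.
\end{thm}

\begin{proof}
The solution is $\G^wKf$, where $\G^wF(t)=\int_{-1}^tA^{-1/2}\sin((t-t')A^{1/2})F(t')\,dt'$. We have $\|\G^wF\|\le C\|F\|$. If $F(-1)=0$, an integration by parts gives $\|A\G^wF\|\le C\|\p_tF\|$.

Let $\tilde h$ be the mollified target from Step 2 of the proof of Theorem \ref{thm:sharp}. For $\delta>0$ put $\lambda^r=(1+\delta)/\epsilon$ and $g=Z_\lambda\tilde h$. Then $g$ is smooth in $t$, vanishes for $t\le-1$, and its first two time derivatives are $O(\lambda^C)$ in $L^2(Q)$. With $M=e^{\tau_1\lambda}$, $\tau_1>\kappa$, take $f=S_K\p_t^2g+S_Eg$. Then $\|f\|\le C\lambda^Ce^{\tau_1\lambda}$, and
\[
\G^wKf-g=\G^w(KS_K-1)\p_t^2g+A\G^w(ES_E-1)g
\]
is $\Oi$ in $L^2(Q)$ by \eqref{eq:Z}. By \eqref{eq:jackson} the total error is less than $\epsilon$ for small $\epsilon$. This gives the upper bound in \eqref{eq:limit}. For the lower bound, Step 3 of the proof of Theorem \ref{thm:sharp} applies with $\vartheta'$ replaced by $-\vartheta''$. Finally, \eqref{eq:twosided} follows by monotonicity in $W$ as before.
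\end{proof}

\end{document}
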